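\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\whp}{\textbf{whp}}

\title{A Short Proof of the Threshold for Loose Hamilton Cycles\\ in Random Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudek and Frieze proved that the random $k$-uniform hypergraph $H_{n,p;k}$ contains a loose Hamilton cycle with high probability when $pn^{k-1}/\log n\to\infty$ and $2(k-1)\mid n$. We give an elementary, self-contained proof, which needs only $p\ge K(\log n)/n^{k-1}$ for a constant $K=K(k)$, and $(k-1)\mid n$. We show that adding $O(n)$ random edges to \emph{any} hypergraph reduces, in expectation, the number of edges it lacks for a loose Hamilton cycle by at least a quarter. This follows from one first moment calculation and the rotational symmetry of a cycle.
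\end{abstract}

\section{Introduction}

The random graph $G_{n,p}$ becomes Hamiltonian when $p$ has order $(\log n)/n$; see \cite{Posa} and \cite{KS}. The corresponding question for loose cycles in hypergraphs has a similar answer, but the known proofs rest on substantial work on perfect matchings or on general thresholds. The purpose of this note is to give a direct argument.

Fix $k\ge3$. We identify a $k$-uniform hypergraph on $[n]$ with its set of edges, and write $H_{n,p;k}$ for the random one in which the $k$-subsets of $[n]$ are chosen independently, each with probability $p$. Let $n=(k-1)m$ with $m\ge3$. A \emph{loose Hamilton cycle} is a hypergraph consisting of the $m$ edges
\begin{equation}\label{eq:cycle}
\{v_{(i-1)(k-1)+1},\ldots,v_{i(k-1)+1}\},\qquad 1\le i\le m,
\end{equation}
where $v_1,\ldots,v_n$ is an ordering of $[n]$ and subscripts are read modulo $n$. Following work of Frieze \cite{F} on the case $k=3$, Dudek and Frieze obtained the next result.

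\begin{theorem}[Dudek and Frieze \cite{DF}]\label{thm:DF}
Suppose that $k\ge3$ is fixed, $2(k-1)\mid n$ and $pn^{k-1}/\log n\to\infty$. Then \whp\footnote{That is, with probability tending to $1$ as $n\to\infty$. Logarithms are natural.} $H_{n,p;k}$ contains a loose Hamilton cycle.
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $K=64e^{2k}(k-2)!$. If $p\ge K(\log n)/n^{k-1}$, then
$$
\lim_{\substack{n\to\infty\\ (k-1)\mid n}}\Pr(H_{n,p;k}\text{ contains a loose Hamilton cycle})=1.
$$
\end{theorem}

Only the value of $K$ can be improved, since it is well known that isolated vertices are present \whp\ when $p$ is a sufficiently small multiple of $(\log n)/n^{k-1}$.

Our contribution is the proof; the conclusion of Theorem~\ref{thm:main} is known. The argument in \cite{DF} combines a version of the Johansson--Kahn--Vu theorem on perfect matchings \cite{JKV} with a second moment calculation in a configuration model. Dudek, Frieze, Loh and Speiss \cite{DFLS} relaxed the divisibility condition to $(k-1)\mid n$, and Ferber \cite{Fe} deduced this relaxation from Theorem~\ref{thm:DF} by a short coupling. With much more work, Frieze and P\'erez-Gim\'enez \cite{FP} found the sharp constant, and Le\'on and Liu \cite{LL} proved a hitting time theorem.

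The simplest earlier route that we know goes through the general threshold theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}, which builds on Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, or through its strengthening by Park and Pham \cite{PP}. Short proofs of these results appear in \cite{MNSZ,Rao,TV}. Written out in full, that route has three parts. First, one bounds, for every set of edges, the proportion of cycles that contain it (the \emph{spread} condition). Second, one shows that a round of random edges typically shrinks the \emph{fragments}, the pieces of cycles still to be found. Third, one iterates, passing a family of fragments, or a measure on them, from round to round and keeping it spread as the fragments become small.

We keep the rounds, but we need no spread estimate and no families of fragments. The only quantity we track is the number of edges still missing from a cycle, and the only enumeration we need is the total number of cycles. Lemma~\ref{lem:stuck} below is a stripped-down form of the second part above, for whole cycles only. Its device of describing cycles relative to one fixed cycle comes from \cite{ALWZ,FKNP,PP}, and its planting viewpoint is that of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. The step that we have not seen elsewhere is the averaging over rotations in Section~\ref{sec:rotate}. It lets this single lemma serve in every round, however few edges are missing.

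\section{Proof of Theorem \ref{thm:main}}

From here on, \emph{cycle} means loose Hamilton cycle on $[n]$. Put
$$
L=16e^{2k},\qquad q=\frac{L\,(k-2)!}{n^{k-1}},
$$
and take $n=(k-1)m$ large enough that $m\ge4$ and $q<1$. Throughout, $R$ denotes a copy of $H_{n,q;k}$. Define the \emph{deficiency} of a $k$-uniform hypergraph $G$ on $[n]$ by
$$
\delta(G)=\min\{|C\setminus G| : C\text{ is a cycle}\}.
$$
Thus $\delta(\emptyset)=m$, and $G$ contains a cycle exactly when $\delta(G)=0$. The following lemma is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:shrink}
For every fixed $k$-uniform hypergraph $G$ on $[n]$,
$$
\E\,\delta(G\cup R)\le\tfrac34\,\delta(G).
$$
\end{lemma}

Let $r=\lfloor4\log n\rfloor$, let $R_1,\ldots,R_r$ be independent copies of $R$, and put $G_i=R_1\cup\cdots\cup R_i$, with $G_0=\emptyset$. Conditioning on $G_{i-1}$ and applying Lemma~\ref{lem:shrink} gives $\E\,\delta(G_i)\le\frac34\E\,\delta(G_{i-1})$. The edges of $G_r$ appear independently, each with probability $1-(1-q)^r\le rq\le p$, so we may assume that $G_r\subseteq H_{n,p;k}$. By Markov's inequality,
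$$
\Pr(H_{n,p;k}\text{ contains no cycle})\le\Pr(\delta(G_r)\ge1)\le\E\,\delta(G_r)\le m\left(\tfrac34\right)^r=o(1),
$$
because $4\log(4/3)>1$. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:DF}. \qed

\section{Auxiliary results}\label{sec:aux}

\subsection{Stuck cycles}

We first show that $R$ is likely to let us replace half of the edges of a given cycle.

\begin{lemma}\label{lem:stuck}
Let $C$ be a fixed cycle. With probability at least $1/2$, the hypergraph $C\cup R$ contains a cycle $C'$ with $|C\cap C'|\le m/2$.
\end{lemma}

\begin{proof}
Say that a cycle contained in a hypergraph $G$ is \emph{stuck in $G$} if it shares more than $m/2$ edges with every cycle in $G$. Let $\beta$ be the probability that $C$ is stuck in $C\cup R$. By symmetry $\beta$ is the same for all cycles $C$, and we must show that $\beta\le1/2$. We count in two ways the expectation of $S$, the number of cycles stuck in $R$.

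Each cycle arises in \eqref{eq:cycle} from $2m((k-2)!)^m$ orderings: choose a first edge, a direction, and an order for the $k-2$ vertices of degree one in each edge. So the number of cycles is $N=n!/(2m((k-2)!)^m)$. Conditioned on $C\subseteq R$, the hypergraph $R$ has the distribution of $C\cup R$. Using $n!\ge(n/e)^n$, we obtain
\begin{equation}\label{eq:lower}
\E\,S=\beta Nq^m\ge\frac{\beta}{2m}\left(\frac{L}{e^{k-1}}\right)^m.
\end{equation}

On the other hand, if $R$ contains a cycle, fix one, say $C_0$. Every cycle stuck in $R$ is the union of a subset of $C_0$ and a set of fewer than $m/2$ edges of $R$. Hence $S\le2^m\sum_{j<m/2}\binom{|R|}{j}$, and this also holds if $R$ contains no cycle. Since $\binom nk q\le Lm$, the expected number of $j$-subsets of $R$ is at most $(Lm)^j/j!$. Therefore
\begin{equation}\label{eq:upper}
\E\,S\le2^m\sum_{j<m/2}\frac{(Lm)^j}{j!}\le2^mL^{m/2}e^m.
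\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} and recalling that $m\ge4$, we get
\[
\beta\le2m\left(\frac{2e^k}{\sqrt L}\right)^m=\frac{2m}{2^m}\le\frac12. \qedhere
\]
\end{proof}

\subsection{Rotations (the proof of Lemma \ref{lem:shrink})}\label{sec:rotate}

Fix a cycle $C$ for which $F=C\setminus G$ has exactly $\delta(G)$ edges. Let $T=T(R)$ be a smallest subset of $C$ such that $T\cup R$ contains a cycle, with ties broken by any fixed rule. (This is a minimum fragment in the sense of \cite{PP}.) Always $|T|\le m$. With probability at least $1/2$ we have $|T|\le m/2$, since the set $C\cap C'$ from Lemma~\ref{lem:stuck} is a candidate for $T$. Thus
$$
\E\,|T|\le\tfrac34m.
$$

Let $v_1,\ldots,v_n$ be an ordering that defines $C$. For $1\le i\le m$, let $\sigma_i$ be the permutation of $[n]$ given by $v_j\mapsto v_{j+i(k-1)}$; it rotates $C$ by $i$ edges. The hypergraph $\sigma_i(T)\cup\sigma_i(R)$ contains a cycle, and the edges of this cycle outside $G\cup\sigma_i(R)$ all lie in $\sigma_i(T)\setminus G=\sigma_i(T)\cap F$. Moreover, for each $f\in T$ and $f'\in F$, exactly one $\sigma_i$ takes $f$ to $f'$. Consequently,
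$$
\sum_{i=1}^m\delta\bigl(G\cup\sigma_i(R)\bigr)\le\sum_{i=1}^m|\sigma_i(T)\cap F|=|T|\,|F|.
$$
Each $\sigma_i(R)$ has the same distribution as $R$, so taking expectations gives
$$
m\,\E\,\delta(G\cup R)\le|F|\,\E\,|T|\le\tfrac34m\,\delta(G).
$$
Dividing by $m$ proves Lemma~\ref{lem:shrink}. \qed

\section{Concluding remarks}

The proof used only the number of cycles, the fact that they are all isomorphic, and the existence of a permutation of the vertices that shifts the edges of a cycle cyclically. It therefore applies equally to perfect matchings in $H_{n,p;k}$ when $n=km$. In that case take $L=16e^{2k+2}$ and $q=L(k-1)!/n^{k-1}$. Then $\binom nk q\le Lm$, and the number $N=n!/(m!\,(k!)^m)$ of perfect matchings satisfies $Nq^m\ge(L/e^k)^m$. The proof of Lemma~\ref{lem:stuck} gives $\beta\le2^{-m}$, and the rest is unchanged. So the same argument also yields the Johansson--Kahn--Vu bound $O((\log n)/n^{k-1})$ on the threshold for perfect matchings \cite{JKV}.

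We have not tried to optimize $K$, and the argument as it stands does not give the sharp results of \cite{FP,LL}. The sharp constant would follow if, for a round of large constant average degree $D$, one could show that $\E\,|T|\le me^{-(1-\varepsilon)D}$, with $\varepsilon\to0$ as $D\to\infty$. It would be interesting to have a direct proof of such a bound.

\end{document}
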